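\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\spn}{\mathrm{span}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}
\title{Matching Lower Bounds for Negative $k$-Cycles\\ in Directed Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Gawrychowski, Mozes and Weimann showed how to detect a negative cycle with at
most $k$ edges in a directed planar graph in $\tilde O(\min\{nk^2,n^2\})$
time. Their reduction from $(\min,+)$-convolution matches this bound for
$k\le n^{1/3}$ but leaves a polynomial gap above that. We give a reduction that
matches it over the whole range of $k$. The construction also yields an
unconditional $\Omega(\min\{nk^2,n^2\})$ bound for $(\min,+)$ circuits and,
for $k\le\sqrt n$, a tight reduction from $4$-clique.
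\end{abstract}

\section{Introduction}

Negative cycles are much easier to detect in planar graphs than the classical
algorithms suggest. Bellman--Ford takes $O(n^2)$ time on a planar graph with $n$
nodes. Fakcharoenphol and Rao~\cite{FR06} gave the first near-linear algorithm,
and Mozes and Wulff-Nilsen~\cite{MW10} later obtained
$O(n\log^2 n/\log\log n)$ time. These algorithms offer no control over the number
of edges in the cycle they find. The \emph{Negative $k$-Cycle} problem asks
whether there is a negative cycle with at most $k$ edges.

Gawrychowski, Mozes and Weimann~\cite{GMW21} solved this problem on planar graphs
in $\min\{O(nk^2\log n),O(n^2)\}$ time. By a reduction from
$(\min,+)$-convolution they also gave conditional lower bounds of essentially
(a)~$nk^2$ for $k\le n^{1/3}$ and (b)~$n^{3/2}\sqrt k$ for larger $k$. A
polynomial gap remained whenever $k=n^\kappa$ with $1/3<\kappa<1$. At
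$k=\sqrt n$, for instance, the two bounds are $n^{7/4}$ and $n^2$.

We close this gap by raising the lower bound. Write
\[ F=F(n,k)=\min\{nk^2,\,n^2\}. \]
The problems and the circuit model named below are defined in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:alg}
Fix $0<\kappa\le1$ and let $k=k(n)=\Theta(n^\kappa)$, with $k\le n/16$. Suppose
that Negative $k$-Cycle on $n$-node planar graphs can be solved in $O(F^\theta)$
time, where $F^\theta=\Omega(n)$. Then:
\begin{enumerate}
\item Negative Convolution of length $M$ can be solved in $O(M^{2\theta})$ time;
\item if $\kappa\le1/2$, Negative $4$-Clique with parts of size $M$ can be solved
in $O(M^{4\theta})$ time.
\end{enumerate}
Both reductions are deterministic and combinatorial, and make a single call.
\end{theorem}

\begin{theorem}\label{thm:circ}
For all $n$ and $k$ with $208\le k\le n/16$ there is a directed planar graph with
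at most $n$ nodes on which every $(\min,+)$ circuit deciding Negative $k$-Cycle
has $\Omega(F)$ addition gates. For $k\le\sqrt n$ this is optimal up to a factor
$O(\log n)$.
\end{theorem}

Part~1 of Theorem~\ref{thm:alg} settles the gap in the terms of~\cite{GMW21}: for
every $k$, the problem is at least as hard as a convolution with $\Theta(F)$
terms. However, Alman and Vassilevska Williams~\cite{AV26} have recently refuted
the hypotheses that $(\min,+)$-convolution needs $M^{2-o(1)}$ time and that
weighted $4$-clique needs $M^{4-o(1)}$ time. So neither the reduction
of~\cite{GMW21} nor ours excludes every polynomial improvement, and we make no
such claim. What Theorem~\ref{thm:alg} shows is that an improvement for the planar
problem carries over, with no loss in the exponent, to those two problems. The
refutation does not affect Theorem~\ref{thm:circ}, which assumes nothing. Nor
does it affect the consequences below, which use only \emph{unweighted} cliques.

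The main step is to store an arbitrary $s\times s$ table of distances in a planar
graph with $O(s^2)$ nodes. With ordinary distances this is impossible. Two
crossing paths can exchange their tails, which forces the table to satisfy the
Monge inequalities. We mark some edges of a grid and consider only the paths with
exactly one marked edge. These paths escape the exchange argument, since an
exchange can give one path both marks and the other none. The limit of $k$ edges
is then used for two purposes. The residue modulo $8$ of the number of edges
forces a cycle to take exactly one mark in each of three grids. The quotient
remains free to encode a convolution. A mark therefore costs only a constant
number of nodes, however large $k$ is.

\subsection{Applications}

The combinatorial clique hypothesis (see~\cite{ABV18}) asserts that no
combinatorial algorithm detects a $4$-clique in an $M$-node graph in
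$O(M^{4-\varepsilon})$ time. As usual, ``combinatorial'' is an informal term that
excludes methods such as fast matrix multiplication. Clique detection is a special
case of Negative $4$-Clique. Under this hypothesis, then, the $O(nk^2\log n)$
algorithm of~\cite{GMW21} is optimal among combinatorial algorithms, up to
$n^{o(1)}$ factors, for every $k=\Theta(n^\kappa)$ with $0<\kappa\le1/2$.

A negative cycle with the fewest edges decides Negative $k$-Cycle for
$k=\lfloor\sqrt n\rfloor$. Hence finding such a cycle in a planar graph takes
$n^{2-o(1)}$ time for combinatorial algorithms, under the same hypothesis,
although some negative cycle can be found in near-linear time. There is also a
consequence for unrestricted algorithms. An $O(n^\gamma)$ algorithm would detect
$4$-cliques in $O(M^{2\gamma})$ time. Grouping nodes into $\ell$-tuples, it would
detect $4\ell$-cliques in $O(M^{2\gamma\ell})$ time. For $\gamma<2\omega/3$, where
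$\omega$ is the exponent of matrix multiplication, this would beat the clique
algorithm of Ne\v set\v ril and Poljak~\cite{NP85}.

The bounds also apply to planar flow. A network with lower and upper bounds on its
edges has no feasible circulation exactly when some cut is violated, and violated
simple cuts are the negative cycles of the dual graph~\cite{MN95}. Suppose we want
a short explanation of infeasibility, namely a violated cut with at most $k$
edges. Take one of our graphs and give each edge a reverse edge that is too heavy
to lie on a negative cycle with at most $k$ edges. Connect the components by pairs
of such heavy edges and pass to the dual. This shows that finding a small violated
cut is at least as hard as Negative $k$-Cycle on our graphs.

\subsection{Related Work}

The closest work is~\cite{GMW21}. As in that paper, we pass through a problem that
mixes $(\min,+)$ matrix product with $(\min,+)$-convolution. For general graphs,
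Orlin, Subramani and Wojciechowski~\cite{OSW18} gave algorithms for the negative
cycle with the fewest edges. Kociumaka and Polak~\cite{KP23} proved conditional
lower bounds for hop-bounded shortest paths. Encoding an index by a number of
edges, as our delay gadget does, is an idea from this line of
work~\cite{GMW21,KP23}.

Grids with row-dependent weights and one special edge per table entry go back to
Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR04}, and were brought to
fine-grained complexity by Abboud and Dahlgaard~\cite{AD16}. There the distance
between two terminals is the table entry plus a large term depending on both
terminals. In our grid the marked edge cancels that term. The cancellation is
sound only because the number of marks is controlled.

We force indices to be equal by strict convexity. This device originates with
Behrend~\cite{Behrend46}, and sums of squares are used in a similar way by Abboud,
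Lewi and Williams~\cite{ALW14}. The counting argument behind
Theorem~\ref{thm:circ} adapts the method of Schnorr~\cite{Schnorr76} and of Jerrum
and Snir~\cite{JS82} to circuits that need only get the sign right; see
also~\cite{Jukna15}.

\section{Preliminaries}\label{sec:prelim}

We write $[s]=\{1,\dots,s\}$. Graphs are directed, and input graphs have no loops
or parallel edges. In statements about algorithms, weights are integers of
polynomially bounded absolute value. The constructions and their proofs are also
valid for real weights, which we use for circuits.

It is convenient to give each edge $e$ a positive integer \emph{span}, written
$\spn(e)$. At the end of the construction, $e$ is replaced by a directed path of
$\spn(e)$ edges. The first of them inherits the weight of $e$ and the others get
weight zero. This preserves planarity and the weights of cycles, and the total
span of a cycle becomes its number of edges.

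\subsection{Convolutions and Cliques}

An instance of \emph{Negative Convolution} of length $N$ consists of numbers
$\alpha_0,\dots,\alpha_{N-1}$, $\beta_0,\dots,\beta_{N-1}$ and
$\gamma_0,\dots,\gamma_{2N-2}$. It is a yes-instance if
$\alpha_p+\beta_q+\gamma_{p+q}<0$ for some $p$ and $q$. This is the decision
version of $(\min,+)$-convolution, and the two are equivalent under subquadratic
reductions~\cite{CMWW19}.

An instance of \emph{Negative $4$-Clique} with parts of size $h$ consists of six
tables $w_{ab}$ on $[h]\times[h]$, for $1\le a<b\le4$. It is a yes-instance if
$\sum_{a<b}w_{ab}(v_a,v_b)<0$ for some $v_1,\dots,v_4\in[h]$. To detect a
$4$-clique in an unweighted graph, set $w_{ab}(u,v)$ to $0$ if $uv$ is an edge and
to $1$ otherwise, and then subtract $1$ from every entry of $w_{12}$.

\subsection{$(\min,+)$ Circuits}

Fix a graph $G$ and an integer $k$. A \emph{$(\min,+)$ circuit} is an acyclic
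circuit with binary $\min$ and addition gates, whose inputs are edge weights of
$G$ and arbitrary real constants. It \emph{decides Negative $k$-Cycle on $G$} if,
for all real edge weights, its output is negative exactly when $G$ has a negative
cycle with at most $k$ edges. The circuit may depend on $G$ and $k$ in any way.
This is the standard model for dynamic programs such as
Bellman--Ford~\cite{Jukna15}.

\section{The Reduction}\label{sec:reduction}

Both convolutions and cliques will be expressed in the following form. A
\emph{ring instance} with parameters $s,t\ge1$ and $W>0$ consists of six tables
\[
A_j:[s]\times[s]\to[-W,W],\qquad
D_j:[s]\times\{0,\dots,t\}\to[-W,W]\cup\{\infty\},
\]
for $j=1,2,3$. A \emph{solution} is a choice of $x_1,x_2,x_3\in[s]$ and of
nonnegative integers $i_1,i_2,i_3$ with $i_1+i_2+i_3=t$. With $x_4=x_1$, its
\emph{value} is
\[ \sum_{j=1}^3\bigl(D_j[x_j,i_j]+A_j[x_j,x_{j+1}]\bigr). \]
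The question is whether some solution has negative value.

Algorithm~\ref{alg:ring} turns a ring instance into a planar graph. It uses two
kinds of gadget. Each has \emph{inputs} $\inn_1,\dots,\inn_s$ and \emph{outputs}
$\out_1,\dots,\out_s$, and each of its edges $e$ has a span and a \emph{base
weight} $b(e)$.

\begin{algorithm}[h!]
\caption{Planar graph of a ring instance}\label{alg:ring}
{\bf Input:} a ring instance, and an integer $k\ge48s+16t+80$\\
{\bf Output:} a weighted directed planar graph $G$
\begin{algorithmic}[1]
\FOR{$j=1,2,3$}
\STATE let $\Delta_j$ be the delay gadget of $D_j$
\STATE let $\Gamma_j$ be the table gadget of $A_j$ with surcharge $2^{j-1}$
\ENDFOR
\STATE form the chain $\Delta_1,\Gamma_1,\Delta_2,\Gamma_2,\Delta_3,\Gamma_3$,
identifying $\out_x$ of each gadget with $\inn_x$ of the next
\FOR{$x\in[s]$}
\STATE add a \emph{closing edge} from $\out_x$ of $\Gamma_3$ to $\inn_x$ of
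$\Delta_1$, with span $k-48s-8t-79$ and base weight $0$
\ENDFOR
\STATE $R:=5Ws^2k$
\FOR{each edge $e$}\label{line:weights}
\STATE $w(e):=b(e)-4R\cdot\spn(e)$
\STATE {\bf if} $e$ is marked {\bf then} $w(e):=w(e)+R$
\STATE {\bf if} $e$ is a closing edge {\bf then} $w(e):=w(e)+(4k-3)R$
\ENDFOR
\STATE replace each edge $e$ by a path of $\spn(e)$ edges with total weight $w(e)$
\label{line:subdivide}
\end{algorithmic}
\end{algorithm}

The \emph{delay gadget} of a table $D$ consists of $s$ disjoint fans. The fan for
$x\in[s]$ has a path $\inn_x=p_{x,0}\to p_{x,1}\to\dots\to p_{x,t}$ whose edges
have base weight $0$. Whenever $D[x,i]$ is finite, the fan also has an edge
$p_{x,i}\to\out_x$ of base weight $D[x,i]$. All these edges have span $8$. We say
that the path from $\inn_x$ to $\out_x$ that leaves at $p_{x,i}$ has \emph{delay}
$i$. Its span is $8(i+1)$ and its base weight is $D[x,i]$.

The \emph{table gadget} of a table $A$ with \emph{surcharge} $\rho$ is a grid.
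Besides the inputs and outputs, its nodes are the pairs $(u,v)\in[s+1]^2$ other
than $(s+1,s+1)$. We call $u$ the row and $v$ the column. For all $u,v,x,y\in[s]$
the gadget has the following edges.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\hline
type & edge & span & base weight\\
\hline
entry & $\inn_x\to(x,s+1)$ & $8x$ & $-2W(s+1)x$\\
horizontal & $(u,v+1)\to(u,v)$ & $8$ & $2Wu$\\
vertical & $(u,v)\to(u+1,v)$ & $8$ & $0$\\
marked & $(u,v)\to(u+1,v)$ & $8+\rho$ & $2Wuv+A[u,v]$\\
exit & $(s+1,y)\to\out_y$ & $8y$ & $0$\\
\hline
\end{tabular}
\end{center}
Thus each marked edge is parallel to a vertical edge. The intended route from
$\inn_x$ to $\out_y$ follows row $x$ to the node $(x,y)$, takes the marked edge
there, and follows vertical edges down column $y$. We call it the
\emph{canonical} path.

The loop in line~\ref{line:weights} rewards span and charges for marks. The reward
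is large enough that a negative cycle of span at most $k$ must have span exactly
$k$. The charge then forces it to reach the right residue modulo $8$ with as few
marks as possible, which is one in each grid.

\section{Correctness and Analysis}

Until line~\ref{line:subdivide} is mentioned, we work with the graph before
subdivision. We start with two facts about the table gadget.

\begin{lemma}\label{lem:span}
In a table gadget with surcharge $\rho$, a path from an input to an output that
uses $m$ marked edges has span $16(s+1)+\rho m$.
\end{lemma}
\begin{proof}
A path from $\inn_x$ to $\out_y$ has $s+1-y$ horizontal edges, and $s+1-x$ edges
that are vertical or marked. Its span is therefore
$8x+8(s+1-y)+8(s+1-x)+\rho m+8y$. \qed
\end{proof}

\begin{lemma}\label{lem:table}
In the table gadget of $A$, every path from $\inn_x$ to $\out_y$ with exactly one
marked edge has base weight at least $A[x,y]$. The canonical path has base weight
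exactly $A[x,y]$.
\end{lemma}
\begin{proof}
Let the marked edge leave $(u,v)$. Along the path, rows never decrease and columns
never increase, so $u\ge x$ and $v\ge y$. Before the mark the path has $s+1-v$
horizontal edges, all in rows numbered at least $x$. After the mark it has $v-y$
horizontal edges, all in rows numbered at least $u+1$. Its base weight is thus at
least
\begin{align*}
&2W\bigl(-(s+1)x+x(s+1-v)+uv+(u+1)(v-y)\bigr)+A[u,v]\\
&\qquad=2W\bigl((u-x)v+(u+1)(v-y)\bigr)+A[u,v].
\end{align*}
For $(u,v)=(x,y)$ this equals $A[x,y]$, and the canonical path attains it.
Otherwise the expression in the large parentheses is a positive integer, and the
bound is at least $2W-W\ge A[x,y]$. \qed
\end{proof}

\subsubsection{Correctness}

Every gadget is acyclic. Within a gadget no edge enters an input or leaves an
output. A cycle therefore splits into \emph{rounds}, each of which crosses the six
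gadgets in order and then takes a closing edge. For a given round, let $i_j$ be
its delay in $\Delta_j$ and let $m_j$ be its number of marked edges in $\Gamma_j$.

\begin{lemma}\label{lem:round}
The span of a round is
\begin{equation}\label{eq:span}
k+8(i_1+i_2+i_3-t)+(m_1+2m_2+4m_3-7).
\end{equation}
A cycle of span at most $k$ consists of a single round.
\end{lemma}
\begin{proof}
The delay gadgets contribute $8(i_1+i_2+i_3)+24$. By Lemma~\ref{lem:span}, the
table gadgets contribute $48(s+1)+m_1+2m_2+4m_3$. Adding the span
$k-48s-8t-79$ of the closing edge gives~\eqref{eq:span}. This is at least
$k-8t-7$, which exceeds $k/2$ because $k\ge16t+80$. \qed
\end{proof}

If a cycle $C$ is a single round and $m=m_1+m_2+m_3$, then the loop in
line~\ref{line:weights} gives
\begin{equation}\label{eq:weight}
w(C)=b(C)+R(m-3)+4R\bigl(k-\spn(C)\bigr).
\end{equation}

\begin{lemma}\label{lem:marks}
If a cycle $C$ has $\spn(C)\le k$ and $w(C)<0$, then $\spn(C)=k$,
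$m_1=m_2=m_3=1$, and $i_1+i_2+i_3=t$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:round}, $C$ is a single round. Every base weight has absolute
value at most $5Ws^2$, and $C$ has at most $k$ edges, so $b(C)\ge-R$. If
$\spn(C)<k$, then~\eqref{eq:weight} gives $w(C)\ge-R-3R+4R=0$, a contradiction.
Hence $\spn(C)=k$. Now~\eqref{eq:weight} gives $w(C)\ge R(m-4)$, so $m\le3$.

By~\eqref{eq:span}, $m_1+2m_2+4m_3\equiv7\pmod 8$. Since $m\le3$, the left side
is at most $12$, so it equals $7$. The only way to write $7$ as a sum of at most
three terms from $\{1,2,4\}$ is $1+2+4$. Thus $m_1=m_2=m_3=1$,
and~\eqref{eq:span} yields $i_1+i_2+i_3=t$. \qed
\end{proof}

\begin{lemma}\label{lem:correct}
The graph $G$ has a negative cycle with at most $k$ edges if and only if the ring
instance has a solution of negative value.
\end{lemma}
\begin{proof}
After line~\ref{line:subdivide}, the cycles of $G$ with at most $k$ edges are the
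subdivided cycles of span at most $k$.

Given a solution of negative value, cross $\Delta_j$ in fan $x_j$ with delay
$i_j$, and cross $\Gamma_j$ by the canonical path from $\inn_{x_j}$ to
$\out_{x_{j+1}}$. Finish with the closing edge for $x_1$. This is a cycle, and
by~\eqref{eq:span} its span is $k$. By~\eqref{eq:weight} and
Lemma~\ref{lem:table}, its weight is the value of the solution.

Conversely, let $C$ be a negative cycle of span at most $k$, and let $x_j$ be the
fan in which it crosses $\Delta_j$. By Lemma~\ref{lem:marks}, the $x_j$ and the
delays $i_j$ form a solution, and $C$ has one mark in each table gadget. Moreover
$w(C)=b(C)$ by~\eqref{eq:weight}. By Lemma~\ref{lem:table}, the value of the
solution is at most $b(C)<0$. \qed
\end{proof}

\subsubsection{Planarity and size}

\begin{lemma}\label{lem:size}
The graph $G$ is planar and has at most $8sk$ nodes. Its weights have absolute
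value $O(Ws^2k^2)$, and it can be built in $O(sk)$ time.
\end{lemma}
\begin{proof}
Draw node $(u,v)$ of a table gadget at the point $(-v,-u)$. Attach the entry edges
on the left and the exit edges at the bottom, and draw each marked edge next to
its vertical twin. The gadget then lies in a disc, with its terminals on the
boundary in the cyclic order
\[ \inn_1,\dots,\inn_s,\ \out_s,\dots,\out_1 . \]
Stacking the fans gives the same order for a delay gadget. So every gadget can be
drawn in a rectangle with $\inn_x$ and $\out_x$ at the same height on the left and
right sides. Place the six rectangles side by side around a cylinder and draw the
closing edges horizontally. This drawing has no crossings.

The total span is at most $44s^2$ in a table gadget, at most $16s(t+1)$ in a delay
gadget, and at most $sk$ on the closing edges. As $132s+48(t+1)\le3k$, the graph
$G$ has at most $4sk$ edges. It has no isolated node, so it has at most $8sk$
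nodes. The remaining claims are immediate from Algorithm~\ref{alg:ring}. \qed
\end{proof}

\subsubsection{Lower bounds for algorithms}

We now express the two hard problems as ring instances. In both proofs, entries of
$D_1,D_2,D_3$ that are not specified are $\infty$.

\begin{lemma}\label{lem:conv}
Negative Convolution of length $N=hu$, with entries in $[-W_0,W_0]$, reduces to a
ring instance with $s=2h$, $t=2u$ and $W=16W_0s^2$. Each finite entry of
$D_1,D_2,D_3$ is one of the input numbers. The positions of these entries and the
tables $A_j$ depend only on $h$, $u$ and $W_0$.
\end{lemma}
\begin{proof}
For $x\in[h]$ and $0\le i<u$, set
\[ D_1[x,i]=\alpha_{(x-1)u+i},\qquad D_2[x,i]=\beta_{(x-1)u+i}. \]
For $z\in[s]$ and $0\le l\le t$, set $D_3[z,l]=\gamma_{(z-1)u+t-l}$ whenever this
index is at most $2N-2$. Finally, set
\begin{gather*}
A_1[x,y]=4W_0(x+y-1)^2,\qquad A_2[y,z]=4W_0(z^2-2yz),\\
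A_3[z,x]=8W_0\,z(1-x).
\end{gather*}
These three entries sum to $4W_0(x+y-1-z)^2$.

Consider a solution $(x,y,z;\,i,j,l)$ of finite value. If $z\ne x+y-1$, its value
is at least $4W_0-3W_0>0$. Otherwise put $p=(x-1)u+i$ and $q=(y-1)u+j$. Since
$t-l=i+j$, the value is $\alpha_p+\beta_q+\gamma_{p+q}$. Every pair $(p,q)$ arises
in this way, because $x+y-1\le s$ and $i+j\le t$. \qed
\end{proof}

\begin{lemma}\label{lem:clique}
Negative $4$-Clique with parts of size $h$ and entries in $[-W_0,W_0]$ reduces to
a ring instance with $s=h$, $t=2h$ and $W=7W_0h^2$.
\end{lemma}
\begin{proof}
Set $A_1[x,y]=w_{12}(x,y)$, $A_2[y,z]=w_{23}(y,z)$ and $A_3[z,x]=w_{13}(x,z)$. For
$x,y,z,i,j,d\in[h]$, set
\begin{align*}
D_1[x,i]&=w_{14}(x,i)+3W_0\,i^2,\\
D_2[y,j]&=w_{24}(y,j)+3W_0\,j^2,\\
D_3[z,2h-2d]&=w_{34}(z,d)-6W_0\,d^2.
\end{align*}
A solution of finite value has $i+j=2d$, so its quadratic terms sum to
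$\frac32W_0(i-j)^2$. If $i\ne j$, then $|i-j|\ge2$ because $i+j$ is even. The
quadratic terms then contribute at least $6W_0$, and the value is nonnegative. If
$i=j=d$, the value is the weight of the clique $(x,y,z,d)$. Every clique arises in
this way. \qed
\end{proof}

When $k$ is small, one ring uses only a fraction of the $n$ available nodes, so we
take many disjoint rings. For $208\le k\le n/16$, put
\begin{equation}\label{eq:par}
u=\Bigl\lfloor\frac{k}{208}\Bigr\rfloor,\qquad
h=\min\Bigl\{u,\Bigl\lfloor\frac{n}{16k}\Bigr\rfloor\Bigr\},\qquad
r=\Bigl\lfloor\frac{n}{16hk}\Bigr\rfloor,\qquad N=hu.
\end{equation}
All four numbers are positive integers.

\begin{lemma}\label{lem:pack}
Suppose we are given at most $r$ instances of Negative Convolution of length $N$,
or at most $r$ instances of Negative $4$-Clique with parts of size $h$. In $O(n)$
time we can build an $n$-node planar graph that has a negative cycle with at most
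$k$ edges if and only if one of them is a yes-instance. Furthermore,
$rN^2=\Theta(F)$, and $rh^4=\Theta(F)$ if $k=O(\sqrt n)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:conv} or Lemma~\ref{lem:clique} to each instance. In both
cases $s\le2h\le2u$ and $t\le2u$, so $48s+16t+80\le128u+80\le k$, and
Algorithm~\ref{alg:ring} applies. By Lemma~\ref{lem:size}, each resulting graph
has at most $16hk$ nodes. Take their disjoint union and add isolated nodes to
reach $n$. Lemma~\ref{lem:correct} gives the equivalence.

We have $u=\Theta(k)$, $h=\Theta(\min\{k,n/k\})$ and $r=\Theta(n/(hk))$. Hence
$rN^2=\Theta(nkh)=\Theta(F)$. If $k=O(\sqrt n)$, then $h=\Theta(k)$ and
$rh^4=\Theta(nk^2)=\Theta(F)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:alg}]
Let a Negative Convolution instance of length $M$ be given, with entries in
$[-W_0,W_0]$. Since $F=\Theta(n^{\min\{1+2\kappa,2\}})$, we can choose $n$ such
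that $F=\Theta(M^2)$ and $rN^2\ge4M^2$. Pad the three sequences with the value
$3W_0$ as needed, which creates no negative sum, and cut $\alpha$ and $\beta$ into
blocks of length $N$. Each pair of blocks, together with the corresponding $2N-1$
entries of $\gamma$, is an instance of length $N$. The original instance is a
yes-instance exactly when one of these is. There are $\lceil M/N\rceil^2\le r$ of
them, so by Lemma~\ref{lem:pack} a single call decides them all. The time is
$O(n+F^\theta)=O(M^{2\theta})$.

For Negative $4$-Clique with $\kappa\le1/2$, choose $n$ such that $F=\Theta(M^4)$
and $rh^4\ge16M^4$. Pad each part by duplicating a node and cut it into blocks of
size $h$. The $\lceil M/h\rceil^4\le r$ quadruples of blocks are again decided by
a single call, in $O(M^{4\theta})$ time.

In both cases $M$ is polynomial in $n$, so the weights remain polynomially
bounded. \qed
\end{proof}

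\subsubsection{Lower bound for circuits}

Let $V$ be a set of real variables, and let $\mathcal T$ be a family of
three-element subsets of $V$, called \emph{triples}. We write $\mathbf 1_T$ for
the indicator vector of $T$, and $\mathbf 1_a$ for that of $\{a\}$.

\begin{lemma}\label{lem:triples}
Suppose that any two triples share at most one variable. Consider a $(\min,+)$
circuit in which each input is either a constant or a constant plus one variable.
Suppose that on $[-1,1]^V$ its output is negative exactly when the variables of
some triple have a negative sum. Then it has at least $|\mathcal T|$ addition
gates.
\end{lemma}
\begin{proof}
A \emph{derivation} is a tree obtained by unfolding the circuit from its output.
We keep both children at each occurrence of an addition gate, and one child at
each occurrence of a $\min$ gate. The sum of the leaves of a derivation is its
\emph{form}, an affine function $c+\langle e,v\rangle$ of $v\in\mathbb R^V$, where
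$e$ is a nonnegative integer vector. There are finitely many derivations, and the
output of the circuit is the minimum of their forms. We make three observations.

(i) Every form has $c\ge0$, since the output is nonnegative at $v=0$.

(ii) Suppose a form has $c=0$. It is nonnegative at each point of the cube at
which all triples have nonnegative sums. By scaling, the same holds at all such
points of $\mathbb R^V$. By Farkas' lemma, $e$ is a nonnegative combination of the
vectors $\mathbf 1_T$. In particular, every variable of $\supp(e)$ lies in a
triple contained in $\supp(e)$. Also, if $\supp(e)$ is contained in a triple $T$,
then $e$ is a multiple of $\mathbf 1_T$.

(iii) For each triple $T$ some form has $c=0$ and $e=\lambda\mathbf 1_T$ with
$\lambda>0$. To see this, give the variables of $T$ the value $-\delta$ and all
others the value $\eta$, where $0<\delta<\eta\le1$. The sum of $T$ is negative, so
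some form is negative at this point. Choose $\eta$ small enough that every form
with $c>0$ is positive on $[-\eta,\eta]^V$. Then choose $\delta$ small enough that
every form with $c=0$ that contains a variable outside $T$ is positive at our
point. The negative form must have $c=0$ and $\emptyset\ne\supp(e)\subseteq T$,
and (ii) applies.

For each triple $T$, fix a derivation as in (iii). Choose a lowest node in it
whose subtree contains two distinct variables. This node is an occurrence of an
addition gate $g(T)$. Its left subtree contains just one variable $a$, possibly
several times, and its right subtree contains just one variable $b\ne a$. We claim
that $g$ is injective.

Suppose $g(T)=g(T')$, and let $a'$ and $b'$ be the corresponding variables for
$T'$. Exchange the two left subtrees between the derivations of $T$ and $T'$. The
results are again derivations. Their constant terms sum to zero, so both are zero
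by (i). The derivation obtained from that of $T$ has coefficient vector
\[ e=\lambda\mathbf 1_T-d\,\mathbf 1_a+d'\,\mathbf 1_{a'} \]
for some $0<d\le\lambda$ and $d'>0$. Thus $a'\in\supp(e)\subseteq T\cup\{a'\}$. By
(ii), $a'$ lies in a triple contained in $T\cup\{a'\}$. That triple shares at
least two variables with $T$, so it is $T$. Hence $a'\in T$, and by (ii) again $e$
is a multiple of $\mathbf 1_T$. If $a'\ne a$, then $a$ has coefficient
$\lambda-d$ while the third variable of $T$ has coefficient $\lambda$, a
contradiction. So $a'=a$. Exchanging the right subtrees instead shows that $b'=b$.
Then $T$ and $T'$ share two variables, so $T=T'$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:circ}]
With the parameters~\eqref{eq:par}, take the graph of Lemma~\ref{lem:pack} for $r$
convolution instances with $W_0=1$. Treat the entries of these instances as
distinct real variables. By Lemma~\ref{lem:conv} and Algorithm~\ref{alg:ring}, the
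graph does not depend on the values of the variables, and each edge weight is a
constant or a constant plus one variable.

Substitute these expressions into a circuit that decides Negative $k$-Cycle on the
graph. On $[-1,1]^V$ the output is negative exactly when one of the $rN^2$ triples
$\{\alpha_p,\beta_q,\gamma_{p+q}\}$ has a negative sum. Any two variables of a
triple determine the third. By Lemmas~\ref{lem:triples} and~\ref{lem:pack}, the
circuit has at least $rN^2=\Omega(F)$ addition gates.

It remains to check that the $O(nk^2\log n)$ bound of~\cite{GMW21} can be attained
by a circuit, which follows from a standard layering argument. Run a breadth-first
search in each component of the underlying undirected graph. Form a \emph{slab}
from every $2k$ consecutive layers starting at a multiple of $k$. Each node lies
in at most two slabs, and each cycle with at most $k$ edges lies within one slab.
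Deleting the later layers and contracting the earlier ones shows that a slab is a
subgraph of a planar graph of radius at most $2k$. It therefore has treewidth
$O(k)$~\cite{RS84}. Consequently every $n'$-node subgraph of a slab has a set of
$O(k)$ nodes whose removal leaves components with at most $n'/2$ nodes.

For each node of this set, $k$ rounds of Bellman--Ford compute the minimum weight
of a nonempty closed walk through it, within the subgraph, that has at most $k$
edges. This takes $O(kn')$ gates per node. Recurse on the components and output
the minimum of all values computed, or the constant $0$ if there are none. A
negative closed walk contains a negative cycle with no more edges, so the output
has the correct sign. The recursion has depth $O(\log n)$ and uses $O(nk^2)$ gates
per level. \qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABV18}
A.~Abboud, A.~Backurs, and V.~Vassilevska Williams.
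If the current clique algorithms are optimal, so is Valiant's parser.
\emph{SIAM J. Comput.}, 47(6), 2018.

\bibitem{AD16}
A.~Abboud and S.~Dahlgaard.
Popular conjectures as a barrier for dynamic planar graph algorithms.
In \emph{Proc. FOCS}, 2016.

\bibitem{ALW14}
A.~Abboud, K.~Lewi, and R.~Williams.
Losing weight by gaining edges.
In \emph{Proc. ESA}, 2014.

\bibitem{AV26}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided
graphs. arXiv:2610.06783, 2026.

\bibitem{Behrend46}
F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc. Nat. Acad. Sci. USA}, 32, 1946.

\bibitem{CMWW19}
M.~Cygan, M.~Mucha, K.~W\k{e}grzycki, and M.~W{\l}odarczyk.
On problems equivalent to $(\min,+)$-convolution.
\emph{ACM Trans. Algorithms}, 15(1), 2019.

\bibitem{FR06}
J.~Fakcharoenphol and S.~Rao.
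Planar graphs, negative weight edges, shortest paths, and near linear time.
\emph{J. Comput. Syst. Sci.}, 72(5), 2006.

\bibitem{GPPR04}
C.~Gavoille, D.~Peleg, S.~P\'erennes, and R.~Raz.
Distance labeling in graphs.
\emph{J. Algorithms}, 53(1), 2004.

\bibitem{GMW21}
P.~Gawrychowski, S.~Mozes, and O.~Weimann.
Planar negative $k$-cycle.
In \emph{Proc. SODA}, 2021.

\bibitem{JS82}
M.~Jerrum and M.~Snir.
Some exact complexity results for straight-line computations over semirings.
\emph{J. ACM}, 29(3), 1982.

\bibitem{Jukna15}
S.~Jukna.
Lower bounds for tropical circuits and dynamic programs.
\emph{Theory Comput. Syst.}, 57(1), 2015.

\bibitem{KP23}
T.~Kociumaka and A.~Polak.
Bellman--Ford is optimal for shortest hop-bounded paths.
In \emph{Proc. ESA}, 2023.

\bibitem{MN95}
G.~L. Miller and J.~Naor.
Flow in planar graphs with multiple sources and sinks.
\emph{SIAM J. Comput.}, 24(5), 1995.

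\bibitem{MW10}
S.~Mozes and C.~Wulff-Nilsen.
Shortest paths in planar graphs with real lengths in $O(n\log^2n/\log\log n)$
time. In \emph{Proc. ESA}, 2010.

\bibitem{NP85}
J.~Ne\v set\v ril and S.~Poljak.
On the complexity of the subgraph problem.
\emph{Comment. Math. Univ. Carolinae}, 26(2), 1985.

\bibitem{OSW18}
J.~B. Orlin, K.~Subramani, and P.~Wojciechowski.
Randomized algorithms for finding the shortest negative cost cycle in networks.
\emph{Discrete Appl. Math.}, 236, 2018.

\bibitem{RS84}
N.~Robertson and P.~D. Seymour.
Graph minors. III. Planar tree-width.
\emph{J. Combin. Theory Ser. B}, 36(1), 1984.

\bibitem{Schnorr76}
C.~P. Schnorr.
A lower bound on the number of additions in monotone computations.
\emph{Theoret. Comput. Sci.}, 2(3), 1976.

\end{thebibliography}
\end{document}
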